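# Traced monoidal categories in Prof: a proof by one equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Vicary showed that traced pseudomonoids in the bicategory of profunctors correspond to Cauchy complete traced monoidal categories. We give a simpler proof. Their three axioms, and the condition that a morphism preserve the trace, are all instances of one equation. Evaluating that equation on an element of a coend gives the three classical axioms and the definition of a traced functor at once.

## 1. Introduction

Hu and Vicary [HV], building on Hu's dissertation [Hu], define a *traced pseudomonoid* by a presentation $\mathcal T$. Their main theorem [HV, Theorem 2] is:

> Interpretations of $\mathcal T$ in $\mathbf{Prof}$ correspond to Cauchy complete traced monoidal categories.

**The known proof.** I know of no proof other than theirs. It has three ingredients:

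1. the identification of pseudomonoids having right adjoints with Cauchy complete monoidal categories;
2. the calculus of *internal string diagrams*, which are strings drawn inside surfaces, with soundness quoted from [BDSV, §4];
3. a separate chase in that calculus for each of the three axioms, through fifteen surface diagrams in all.

**What is new.** Each axiom says that a certain square carries one trace-like operator to another. This observation removes ingredient 2 and replaces ingredient 3 by a single three-step calculation (Lemma 1). That calculation uses only the Yoneda lemma and the definition of a coend. It needs no coherence theorem for the monoidal category, and does not even use the pentagon axiom. It also identifies the equivalences on the two sides of the correspondence, which the proof in [HV] does not treat.

Ingredient 1 is classical [BD], and we include its short proof. No result of [HV] is used. Section 5 contains complements that the main proof does not need.

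**Borrowed ideas.** That tightening and sliding come for free is observed in [HV]. The description of a feedback loop as a coend, and reasoning with elements of such coends, appear in [Ro]. The 2-cell $\theta_\sharp$ below follows the familiar pattern for functoriality of traces in 2-categories [BN, HSS].

## 2. Definitions and statement

All categories are small. *Cauchy complete* means that idempotents split.

### Traces

Let $C$ be a monoidal category, with associator $\alpha:(a\otimes b)\otimes c\to a\otimes(b\otimes c)$ and right unitor $\rho:a\otimes I\to a$. As in [HV], a *trace* means a right trace, the planar form [Se, §5] of the notion in [JSV]. It is a family
$$\operatorname{Tr}^x:C(a\otimes x,b\otimes x)\to C(a,b),$$
natural in $a,b$ (tightening) and dinatural in $x$ (sliding). It must satisfy two vanishing axioms and superposing, for all $p,q$ of the appropriate types:
$$\operatorname{Tr}^I(\rho^{-1}\,p\,\rho)=p,\tag{1}$$
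$$\operatorname{Tr}^{x\otimes y}(\alpha\,p\,\alpha^{-1})=\operatorname{Tr}^x\operatorname{Tr}^y p,\tag{2}$$
$$\operatorname{Tr}^x(\alpha^{-1}(q\otimes p)\,\alpha)=q\otimes\operatorname{Tr}^x p.\tag{3}$$
A strong monoidal functor $E$, with constraint $\varphi:E(a\otimes x)\to Ea\otimes Ex$, is *traced* if
$$\operatorname{Tr}^{Ex}(\varphi\,(Ep)\,\varphi^{-1})=E(\operatorname{Tr}^x p).\tag{4}$$

### Profunctors

A 1-cell $P:A\to B$ of $\mathbf{Prof}$ is a functor $B^{\rm op}\times A\to\mathbf{Set}$, and 2-cells are natural transformations. The tensor product is $\times$, and composition is
$$(QP)(c,a)=\int^b Q(c,b)\times P(b,a).$$
Square brackets denote classes in a coend.

The dual of $X$ is $X^{\rm op}$, with hom functors as cup and cap [St]. Closing the $X$-wire of $P:A\times X\to A\times X$ therefore gives
$$\Big(\oint_X P\Big)(a,b)=\int^x P\big((a,x),(b,x)\big).$$
The structural isomorphisms of $\mathbf{Prof}$ reorder coends and factors, or absorb a hom factor by the Yoneda isomorphism $[1,p]\mapsto p$. We suppress them. In particular, 1-cells on the open wire move freely in and out of $\oint$.

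For a left adjoint 1-cell $F$, write $F^\dagger$ for its right adjoint and $\eta_F:1\Rightarrow F^\dagger F$ for the unit. Composites and products carry the composite and product adjunctions. The presentation $\mathcal T$ uses two derived 2-cells.

- For an invertible $\theta:K\Rightarrow L$ between left adjoints, $\hat\theta:K^\dagger K\Rightarrow L^\dagger L$ applies $\theta$ to $K$ and the mate of $\theta^{-1}$ to $K^\dagger$.
- For a left adjoint $H:X\to Y$, the 2-cell
$$s_H:\ \oint_X(1\times H)^\dagger P(1\times H)\ \cong\ \oint_Y P(1\times HH^\dagger)\ \Rightarrow\ \oint_Y P$$
slides $H$ and $H^\dagger$ round the loop until they meet, and applies the counit.

### Traced pseudomonoids

An interpretation of $\mathcal T$ in $\mathbf{Prof}$ consists of a pseudomonoid $(C,m,u,\alpha,\lambda,\rho)$, right adjoints for its multiplication $m$ and unit $u$, and a 2-cell
$$T:\oint_C m^\dagger m\Rightarrow 1_C$$
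satisfying
$$T\circ s_u=\hat\rho,\tag{T1}$$
$$T\circ s_m\circ\oint\hat\alpha=T\circ\oint(m^\dagger Tm),\tag{T2}$$
$$(m^\dagger Tm)\circ\oint(\hat\alpha^{-1}\circ\eta_m)=\eta_m\circ(1\times T).\tag{T3}$$
The sources are $\oint F^\dagger F$ for $F=m(1\times u)$, $m(m\times1)$ and $1\times m$, with zero, two and one wires closed respectively. A unit under $\oint$ is inserted in the middle of $F^\dagger F$.

These are the equations (Tr-van-$I$), (Tr-van-$\otimes$) and (Tr-sup) of [HV, §3], written as formulas. The doubly labelled arrows there are $\hat\rho$ and $\hat\alpha^{\pm1}$. The unlabelled arrows followed by $\psi_I$ and $\varepsilon_\otimes$ are $s_u$ and $s_m$.

An *equivalence* of interpretations $(C',m',T')\to(C,m,T)$ is an equivalence of pseudomonoids $E$, with constraint $\varphi:Em'\cong m(E\times E)$, that carries $T'$ to $T$. Explicitly,
$$(E^\dagger TE)\circ s_E\circ\oint(\hat\varphi\circ\eta_E)=\eta_E\circ T'.\tag{T4}$$

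### Functors as profunctors

We regard a functor $F:A\to B$ as the profunctor $B(-,F-)$. By Yoneda, this respects composition and products, and the 2-cells between functors are exactly the postcompositions with natural transformations. So a monoidal category is the same thing as a pseudomonoid whose $m$ and $u$ are functors.

Put $F^\dagger=B(F-,-)$. By Yoneda again, for functors $F$ and $G$,
$$F^\dagger PG\cong P(F-,G-),\qquad[1,p,1]\leftrightarrow p.\tag{Y}$$
We have $F\dashv F^\dagger$, with unit $p\mapsto Fp$ and counit given by composition in $B$; the triangle identities are the identity laws of $B$. These units respect composites and products of functors, so the adjunctions do too.

**Theorem.**

**(a)** *Let $C$ be any monoidal category. The formula $\operatorname{Tr}^x p=T[x,p]$ is a bijection between 2-cells $T:\oint m^\dagger m\Rightarrow1_C$ and families satisfying tightening and sliding. Under it, (T1), (T2) and (T3) are equivalent to (1), (2) and (3) respectively. For any strong monoidal functor, (T4) is equivalent to (4).*

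**(b)** *Every interpretation of $\mathcal T$ in $\mathbf{Prof}$ is equivalent to one obtained by (a) from a Cauchy complete traced monoidal category. The equivalences between two such interpretations are, up to isomorphism, exactly the traced monoidal equivalences.*

## 3. Proof of (a): one equation

Take a functor $F:A\times X\to A$ and any 2-cell $S:\oint_X F^\dagger F\Rightarrow1_A$. By (Y), the components of $S$ are maps
$$\int^x A\big(F(a,x),F(b,x)\big)\to A(a,b).$$
By the definition of a coend, $S$ is the same thing as a family $S^xp=S[x,p]$, natural in $a,b$ and dinatural in $x$. The case $F=m$ is the bijection in (a).

Now take a *square* from $F$ to $m$, meaning functors $G:A\to C$ and $H:X\to C$ with an isomorphism $\theta:GF\cong m(G\times H)$. It induces the 2-cell
$$\theta_\sharp:\ \oint_X F^\dagger F\ \overset{\eta_G}{\Longrightarrow}\ \oint_X(GF)^\dagger GF\ \overset{\hat\theta}{\Longrightarrow}\ \oint_X(G\times H)^\dagger m^\dagger m(G\times H)\ \overset{s_H}{\Longrightarrow}\ G^\dagger\Big(\oint_C m^\dagger m\Big)G.$$
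Our one equation says that the square carries $S$ to $T$:
$$(G^\dagger TG)\circ\theta_\sharp=\eta_G\circ S.\tag{$*$}$$

**Lemma 1.** *Equation $(*)$ holds if and only if, for every $p:F(a,x)\to F(b,x)$,*
$$\operatorname{Tr}^{Hx}\big(\theta_{b,x}\,(Gp)\,\theta_{a,x}^{-1}\big)=G(S^xp).\tag{$**$}$$

*Proof.* We claim that the three steps of $\theta_\sharp$ act by
$$[x,p]\ \mapsto\ [x,Gp]\ \mapsto\ [x,\theta(Gp)\theta^{-1}]\ \mapsto\ [Hx,\theta(Gp)\theta^{-1}].$$

The first step is the formula for the unit.

In the second step, $\theta$ acts by postcomposition. The mate of $\theta^{-1}$ applies a unit, then $\theta^{-1}$, then a counit. So it acts by precomposition:
$$r\mapsto[1,1,r]\mapsto[1,\theta^{-1},r]\mapsto r\theta^{-1}.$$

In the third step, (Y) represents $[x,r]$ by the triple $[1_{Hx},r,1_{Hx}]$. Sliding permutes the factors cyclically, and the counit composes the two identities. This leaves $[Hx,r]$ and proves the claim.

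By (Y), $G^\dagger TG$ has component $T_{Ga,Gb}$ at $(a,b)$. So the two sides of $(*)$ send $[x,p]$ to the two sides of $(**)$. Every element of the source has the form $[x,p]$. ∎

It remains to substitute.

| Row | $A$ | $X$ | $F$ | $S$ | $S$ on elements | $G$ | $H$ | $\theta$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $C$ | $\mathbf 1$ | $1_C$ | identity | $p\mapsto p$ | $1$ | $u$ | $\rho^{-1}$ |
| 2 | $C$ | $C\times C$ | $m(m\times1)$ | $T\circ\oint(m^\dagger Tm)$ | $p\mapsto\operatorname{Tr}^x\operatorname{Tr}^yp$ | $1$ | $m$ | $\alpha$ |
| 3 | $C\times C$ | $C$ | $1\times m$ | $1\times T$ | $(q,p)\mapsto(q,\operatorname{Tr}^xp)$ | $m$ | $1$ | $\alpha^{-1}$ |
| 4 | $C'$ | $C'$ | $m'$ | $T'$ | $p\mapsto\operatorname{Tr}^xp$ | $E$ | $E$ | $\varphi$ |

Since $\eta_1$ and $s_1$ are identities, $(*)$ in rows 2, 3 and 4 is literally (T2), (T3) and (T4). In row 1 it is (T1) precomposed with the invertible 2-cell $\hat\rho^{-1}$. In the same four rows, $(**)$ is literally (1), (2), (3) and (4). This proves (a). ∎

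## 4. Proof of (b): Cauchy completion

**Lemma 2** (classical; see [BD]).

1. *Every category is equivalent in $\mathbf{Prof}$ to a Cauchy complete one.*
2. *If $C$ is Cauchy complete, every left adjoint $P:A\to C$ in $\mathbf{Prof}$ is isomorphic to a functor.*

*Proof.* (1) Let $J:C\to\bar C$ be the full inclusion into the idempotent completion. The unit of $J\dashv J^\dagger$ is invertible because $J$ is fully faithful. The counit
$$\int^c\bar C(y,Jc)\times\bar C(Jc,z)\to\bar C(y,z)$$
is bijective for $z\in C$, by Yoneda. By naturality it is then bijective for retracts of such objects, that is, for all $z\in\bar C$.

(2) Fix $a$ and write $\eta_P(1_a)=[q,p]$, with $q\in P^\dagger(a,c)$ and $p\in P(c,a)$. Let $\varepsilon$ be the counit. A triangle identity says that $z=p\cdot\varepsilon[z,q]$ for every $z\in P(d,a)$. So the natural maps $z\mapsto\varepsilon[z,q]$ and $g\mapsto p\cdot g$ exhibit $P(-,a)$ as a retract of $C(-,c)$.

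Splitting the corresponding idempotent of $c$ gives an object $Fa$ with $P(-,a)\cong C(-,Fa)$. By Yoneda, $F$ extends to a functor for which these isomorphisms are natural in $a$. ∎

Take any interpretation of $\mathcal T$. We may assume that $C$ is Cauchy complete, by transporting the structure along the adjoint equivalence $J$. Transport conjugates each generating cell by $J$; for example, $m$ becomes $Jm(J^\dagger\times J^\dagger)$. On every internal wire of a composite, including a closed wire, the pair $J^\dagger J$ cancels by $\eta_J^{-1}$. Each equation thus becomes the conjugate of the original one, and still holds.

By Lemma 2(2), we may replace $m$ and $u$ by isomorphic functors. Right adjoints are unique up to a unique isomorphism respecting units and counits, so we may take the standard ones. The pseudomonoid is now a monoidal category, and by (a) the 2-cell $T$ is a trace on it.

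Finally, let $E$ be an equivalence between two interpretations of this form. Both $E$ and its inverse are left adjoints, so by Lemma 2(2) we may take them to be functors. Since 2-cells between functors are natural transformations, $E$ is a monoidal equivalence. By (a), condition (T4) says that it is traced. Conversely, a traced monoidal equivalence is an equivalence of pseudomonoids, and it satisfies (T4) by (a). This proves (b). ∎

## 5. Complements

### The balanced and symmetric cases

The balanced version [HV, Theorem 3] needs one more evaluation. Let $w$ be the swap functor on $C\times C$. A braiding $\sigma:mw\Rightarrow m$ and a twist $\tau:1_C\Rightarrow1_C$, with their usual axioms, are 2-cells between functors. They are therefore an ordinary braiding and twist. The additional equation is
$$T\circ\oint(m^\dagger\sigma\circ\eta_mw)=\tau,$$
with source $\oint_Cw\cong1_C$.

By Yoneda it suffices to evaluate this on the identities $1_x$, which correspond to $[x,1_{(x,x)}]$. The left side acts by
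$$[x,1_{(x,x)}]\mapsto[x,1_{x\otimes x}]\mapsto[x,\sigma_{x,x}]\mapsto\operatorname{Tr}^x\sigma_{x,x}.$$
So the equation is the yanking axiom $\operatorname{Tr}^x\sigma_{x,x}=\tau_x$. The symmetric case is $\tau=1$.

### Tensor traces and par traces

In [HV, §5] it is shown that right $\otimes$-traces and left ⅋-traces on a Cauchy complete $*$-autonomous category are equivalent. This needs neither profunctors nor Cauchy completeness.

The axioms of a right trace are unchanged by reversing all arrows. Reversing the tensor product turns them into the axioms of a left trace. Negation is a monoidal equivalence from $C^{\rm op}$, with reversed tensor product, to $C$ with the product ⅋. Traces correspond bijectively along a monoidal equivalence, by formula (4). Composing these three bijections gives the result.

### A non-autonomous example

A symmetric $*$-autonomous category with a trace satisfying yanking is compact closed [HH]. Hu and Vicary conjecture the non-symmetric analogue: that every traced $*$-autonomous category is autonomous. For traces as defined in §2, this fails.

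**Proposition.** *There is a Cauchy complete $*$-autonomous category that has a left and a right trace and is not autonomous.*

*Proof.* Take finite-dimensional graded vector spaces $V=V_0\oplus V_1$ over a field $k$, with degree-preserving maps. Use the graded tensor product with degree 2 discarded. Idempotents split. Let $\bot$ be $k$ in degree 1, and put $(DW)_i=W_{1-i}^*$. Then $D$ is an anti-equivalence, and
$$\operatorname{Hom}(V\otimes W,\bot)\cong\operatorname{Hom}(V,DW)$$
naturally. So the category is $*$-autonomous.

For $p:V\otimes X\to W\otimes X$, define $\operatorname{Tr}^Xp$ in degree $i$ to be the ordinary partial trace of the block $V_i\otimes X_0\to W_i\otimes X_0$ of $p$. Tensor products of morphisms are block diagonal, $I=I_0=k$, and $(X\otimes Y)_0=X_0\otimes Y_0$. Hence tightening, sliding and (1)–(3) follow from the same laws for ordinary partial traces. A left trace is defined in the same way.

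For every $Y$, both $\bot\otimes Y$ and $Y\otimes\bot$ vanish in degree 0. Any coevaluation for $\bot$ is therefore zero. A triangle identity would then force $1_\bot=0$, so $\bot$ has no dual. ∎

This category has a symmetry, but the trace violates yanking, so there is no conflict with [HH]. For an example admitting no braiding at all, take its product with a non-abelian group, viewed as a discrete monoidal category and traced by cancellation.
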